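\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\adist}{\widetilde{\mathrm{dist}}}
\newcommand{\dS}{$d$-\textsc{Scattered Set}}
\newcommand{\KC}{$(k,r)$-\textsc{Center}}

\title{Approximating $d$-Scattered Set by Treewidth\\ in Almost Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\dS\ asks for a largest set of vertices of an edge-weighted graph whose pairwise distances are at least $d$. On graphs of treewidth $\tw$, the known approximation schemes for this problem and for \KC\ relax the distance by a factor of $1+\epsilon$ and take time $O^*((\tw/\epsilon)^{O(\tw)})$. We reduce the dependence of the base on $\tw$ exponentially. Our results are the following:
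\begin{itemize}
\item A deterministic scheme of running time $O^*((\log\tw/\epsilon)^{O(\tw)})$ for \dS, with arbitrary edge lengths and vertex weights. It relaxes $d$ by a factor of $1+\epsilon$ and loses nothing in the weight of the solution.
\item The same running time for \KC, and hence for $(1+\epsilon)$-approximating $k$-\textsc{Center}.
\item A structural theorem that gives both. Distances up to $d$ can be perturbed by at most $\epsilon d$ so that every threshold graph of the perturbed distances has Boolean-width $O(\tw\cdot\log(\epsilon^{-1}\log\log n))$.
\end{itemize}
Under the ETH, the running time for \dS\ is optimal up to the constant in the exponent already when $1/\epsilon$ is polylogarithmic in $\tw$. For constant $\epsilon$, a factor of $\log\log\tw$ in the exponent separates it from the lower bound.
\end{abstract}

\section{Introduction}\label{sec_intro}

The subject of this paper is \dS. The input is a graph $G=(V,E)$ with positive edge lengths and a number $d$. A set $K\subseteq V$ is \emph{$d$-scattered} if any two of its vertices are at distance at least $d$, and we seek such a set of maximum size or, more generally, of maximum weight. Its covering counterpart is \KC, in which at most $k$ centers must be chosen so that every vertex is within distance $r$ of one of them.

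Katsikarelis, Lampis and Paschos \cite{KLP22} determined the exact complexity of \dS\ parameterized by treewidth. For integer lengths it can be solved in time $O^*(d^{\tw})$, the base $d$ is optimal under the SETH, and the problem is W[1]-hard when $d$ is unbounded. To get around this hardness they gave an FPT approximation scheme (FPT-AS) that returns a $d/(1+\epsilon)$-scattered set, at least as large as the best $d$-scattered set, in time $O^*((\tw/\epsilon)^{O(\tw)})$. They obtained the same running time for \KC\ \cite{KLP19}.

The base $\tw/\epsilon$ is not what the exact bound suggests. A distance that matters only up to $\epsilon d$ has about $1/\epsilon$ meaningful values, so one would hope for base $1/\epsilon$. The loss comes from the rounding technique of Lampis \cite{Lampis14}, on which both schemes rest. The tree decomposition is balanced to depth $\Theta(\log n)$, and every stored distance is rounded again at every level. Since these errors add up, each rounding has to be accurate to within $\epsilon d/\log n$. The tables then have $(\log n/\epsilon)^{O(\tw)}$ entries, which translates to the bound above. We show that almost all of this extra precision is unnecessary.

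\paragraph{Our contribution:} In Section \ref{sec_bus} we study how the bags of a tree decomposition sit in the shortest-path metric, starting from two observations. First, vertices of a bag that are close to each other hold similar values, so storing these values precisely is cheap. Precision is expensive only for a small group of vertices that is far from the rest of its bag, which we call a \emph{knot}. Second, a knot is locally a cut of the graph, so successive knots of the same scale lie along a line. A distance can be carried along this line in a single variable, which we call a \emph{bus}, without being rounded again.

In Section \ref{sec_round} we use buses to define rounded distances. A shortest path now accumulates a bounded relative error per \emph{distance scale}, and only $O(\log\log n)$ scales contribute significantly. The outcome is Theorem \ref{thm_struct}: after a perturbation of the distances by $\epsilon d$, each cut of the decomposition can be summarized by one of $(\log\log n/\epsilon)^{O(\tw)}$ states, consistently over the whole tree.

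In Section \ref{sec_algo} we derive schemes of running time $O^*((\log\tw/\epsilon)^{O(\tw)})$ for \dS\ (Theorem \ref{thm_scat}) and \KC\ (Theorem \ref{thm_center}). For fixed $\epsilon$, this improves $2^{O(\tw\log\tw)}$ to $2^{O(\tw\log\log\tw)}$.

Finally, in Section \ref{sec_lb} we observe that a reduction of \cite{KLP22} rules out time $O^*((1/\epsilon)^{o(\tw)})$ even when $1/\epsilon$ is polylogarithmic in $\tw$. Our scheme is optimal in this range, whereas the earlier one matches the lower bound only when $1/\epsilon\ge\tw^{\Omega(1)}$. We do not reach $O^*((1/\epsilon)^{O(\tw)})$ for constant $\epsilon$, and this case remains open. Table \ref{tab_results} summarizes the picture.

\begin{table}[htbp]
\centering
\begin{tabular}{lccc}
\toprule
 & Previous \cite{KLP22} & Theorem \ref{thm_scat} & Excluded by ETH\\
\midrule
constant $\epsilon$ & $2^{O(\tw\log\tw)}$ & $2^{O(\tw\log\log\tw)}$ & $2^{o(\tw)}$\\
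$\epsilon=(\log\tw)^{-\Theta(1)}$ & $2^{O(\tw\log\tw)}$ & $2^{O(\tw\log\log\tw)}$ & $2^{o(\tw\log\log\tw)}$\\
\bottomrule
\end{tabular}
\caption{Running times for approximating $d$ in \dS, up to polynomial factors. The lower bound in the first row is that of \textsc{Independent Set}, for $\epsilon<1$.}
\label{tab_results}
\end{table}

\paragraph{Related work:} The closest results are the schemes of \cite{KLP22,KLP19}. To the best of our knowledge, their dependence on $\tw$ has not been improved before. Tight exact bounds for independence and domination at a distance also appear in \cite{BL16,HM26}. Fox-Epstein, Klein and Schild \cite{FKS19} combine rounded dynamic programming with embeddings into bounded treewidth to obtain bicriteria schemes on planar graphs. Filtser and Le \cite{FL22} reduce the number of hops of shortest paths, and hence of roundings, to $O(\log\log n)$. Their construction multiplies the treewidth by $O(\log\log n)$, so it does not improve the parameter dependence.

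Several of our ingredients have precedents. Rounding relative to the distance from a fixed root is folklore on trees, and a bus is a local version of it. Encoding approximate values from coarse to fine scales at linear total cost is close to the metric compression of Indyk and Wagner \cite{IW17}. The greedy top-down choice of reference points resembles the tree-ordered nets of \cite{FFI24}. Balancing the decomposition and the final win-win argument are as in \cite{Lampis14,KLP22}.

\section{Definitions and Preliminaries}\label{sec_prelim}

Throughout, $G=(V,E)$ has $n$ vertices and positive rational edge lengths, and $\dist$ is its shortest-path metric. Components can be treated separately, so we assume that $G$ is connected. Vertices may have non-negative weights $\omega$, and $0<\epsilon\le1$. The notation $O^*(\cdot)$ hides factors polynomial in the input size. Logarithms are binary, and $\log\tw$ and $\log\log n$ are understood to be at least $2$. We assume that a tree decomposition of width $\tw\ge1$ is given. Otherwise, one of at most about twice the optimal width can be found in single-exponential time \cite{Korhonen21}.

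The following is a variant of a standard argument.

\begin{lemma}\label{lem_winwin}
$(\log\log n/\epsilon)^{O(\tw)}\le(\log\tw/\epsilon)^{O(\tw)}\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
If $\tw\ge\sqrt{\log n}$, then $\log\log n\le2\log\tw$. Otherwise, $(\log\log n)^{O(\tw)}=n^{o(1)}$.
\end{proof}

We write $X_t$ for the bag at node $t$ of a rooted tree decomposition. A node counts as its own \emph{ancestor}, and its other ancestors are \emph{proper}. We repeatedly use the following \emph{separation property}: if $t$ lies on the tree path between $t_1$ and $t_2$, then every path of $G$ from $X_{t_1}$ to $X_{t_2}$ meets $X_t$.

\begin{lemma}\label{lem_balance}
In polynomial time we can compute a rooted tree decomposition of $G$ of depth $D=O(\log n)$, with at most two children per node and at most $b=3\tw+3$ vertices per bag. Moreover, its leaves are in bijection with $V$, and the leaf of $u$ has bag $\{u\}$.
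\end{lemma}
\begin{proof}
Bodlaender and Hagerup \cite{BH98} give a decomposition with all the properties of the first sentence. For each node $t$, create a leaf $\{u\}$ for each vertex $u$ whose highest bag is $X_t$. Attach these leaves through a balanced binary tree of copies of $X_t$, duplicating $t$ to keep the tree binary. Then delete every maximal subtree that contains no new leaf. The bags of such a subtree are contained in the bag above it, so the result is still a tree decomposition.
\end{proof}

We call this tree $T$, and we let $V_t$ be the set of vertices whose leaves lie in the subtree of $t$. For a graph $H$ on $V$, the \emph{Boolean-width of $H$ on $T$} is
\[
\max_{t}\ \log\big|\{N_H(K)\setminus V_t: K\subseteq V_t\}\big| .
\]

\begin{theorem}[Bui-Xuan, Telle and Vatshelle \cite{BTV11}]\label{thm_btv}
Given a graph $H$ and a binary tree with leaf set $V(H)$ on which $H$ has Boolean-width $k$, a minimum-weight dominating set of $H$ can be found in time $O^*(2^{O(k)})$.
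\end{theorem}

Our lower bound assumes the Exponential Time Hypothesis (ETH), which implies that \textsc{3-Coloring} on $N$-vertex graphs cannot be solved in time $2^{o(N)}$ \cite{IPZ01}.

\section{Treewidth: Knots and Buses}\label{sec_bus}

In this section and the next we work with the decomposition of Lemma \ref{lem_balance}, and we scale all lengths so that $d=1$. Let $\eta\le1/32$ be the inverse of an integer, to be fixed later. For each integer \emph{scale} $s\ge0$, put $\delta_s=\eta^s$.

\paragraph{Knots:} A non-empty set $C\subseteq X_t$ is an \emph{$s$-knot} at $t$ if its diameter is at most $2\delta_{s+1}$ and every vertex of $X_t\setminus C$ is at distance more than $\delta_s$ from $C$. The \emph{level} $\ell_t(x)$ of $x\in X_t$ is the least $s$ such that $x$ belongs to an $s$-knot at $t$. It exists, because $\{x\}$ is an $s$-knot for large $s$. This knot is the \emph{main knot} of $x$. We have:
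\begin{equation}\label{eq_knot}
\begin{gathered}
\text{if } \ell_t(x)=s,\ y\in X_t \text{ and } \dist(x,y)\le\delta_s,\\
\text{then } \ell_t(y)=s \text{ and } x,y \text{ have the same main knot.}
\end{gathered}
\end{equation}
Indeed, $y$ belongs to the $s$-knot of $x$, and any knot of smaller scale index containing $y$ would also contain $x$. The main knots therefore partition $X_t$.

A vertex of high level has company in its bag at all coarser scales. The next lemma shows that this can happen only $O(b)$ times in total, over all scales.

\begin{lemma}\label{lem_count}
Fix a node $t$. For each $s\ge0$, let $W_s\subseteq X_t$ be a set of vertices of level at least $s$ whose pairwise distances exceed $\delta_s/2$. Then $\sum_s|W_s|\le6b$.
\end{lemma}
\begin{proof}
Choose $N_0\subseteq N_1\subseteq\dots\subseteq X_t$, where $N_s$ is a maximal set with pairwise distances exceeding $\delta_s/4$. Fix $s\ge2$, and map every $x\in X_t$ to a vertex $\pi(x)\in N_s$ with $\dist(x,\pi(x))\le\delta_s/4$. The map $\pi$ is injective on $W_s$. Hence at most $|N_s\setminus N_{s-2}|$ vertices $x\in W_s$ have $\pi(x)\notin N_{s-2}$.

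Now let $x\in W_s$ with $\pi(x)\in N_{s-2}$. The set $\{y\in X_t:\dist(x,y)\le\delta_s\}$ has diameter at most $2\delta_s$. It is not an $(s-1)$-knot, as $\ell_t(x)\ge s$. So some $y\in X_t$ satisfies $\delta_s<\dist(x,y)\le\delta_{s-1}+\delta_s$, and thus
\[
0<\dist(\pi(x),\pi(y))\le2\delta_{s-1}.
\]
Distinct vertices of $N_{s-2}$ are more than $\delta_{s-2}/4\ge8\delta_{s-1}$ apart. It follows that $\pi(y)\in N_s\setminus N_{s-2}$, and that $\pi(y)$ determines $\pi(x)$ and hence $x$.

We conclude that $|W_s|\le2|N_s\setminus N_{s-2}|$. A vertex belongs to $N_s\setminus N_{s-2}$ for at most two values of $s$, so the scales $s\ge2$ contribute at most $4b$. The other two scales contribute at most $2b$.
\end{proof}

Taking $W_s=\{x\}$ for all $s\le\ell_t(x)$ shows that all levels are less than $6b$.

\paragraph{Buses:} A \emph{bus} $\beta$ has a scale $s(\beta)$, a \emph{home} node $h(\beta)$, a \emph{terminus} $z_\beta\in X_{h(\beta)}$, and a collection of \emph{stops}, which are main knots. We write
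\[
\delta_\beta=\delta_{s(\beta)},\qquad \gamma_\beta=\eta\delta_\beta,\qquad \theta_\beta(x)=\dist(x,z_\beta).
\]
Buses are created by visiting $T$ from the root downwards. Let $C$ be a main knot of level $s$ at node $t$.
\begin{itemize}
\item Suppose that there is a bus $\beta$ of scale $s$ whose home is a proper ancestor of $t$ and whose terminus is within distance $\delta_s/4$ of $C$. Then $C$ becomes a stop of $\beta$.
\item Otherwise, $C$ creates a new bus of scale $s$ with home $t$. Its terminus is an arbitrary vertex of $C$, and $C$ is one of its stops.
\end{itemize}
A vertex $x\in X_t$ \emph{sees} $\beta$ at $t$ if $h(\beta)$ is an ancestor of $t$ and $\theta_\beta(x)\le\delta_\beta/4$. Every stop of $\beta$ contains a vertex that sees $\beta$. As a stop has diameter at most $2\gamma_\beta\le\delta_\beta/16$, we get
\begin{equation}\label{eq_near}
\theta_\beta(x)\le\delta_\beta/2\quad\text{for every vertex $x$ in a stop of }\beta.
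\end{equation}

\begin{lemma}\label{lem_unique}
If $x,x'\in X_t$ see distinct buses of the same scale $s$ at $t$, then $\dist(x,x')>\delta_s/2$.
\end{lemma}
\begin{proof}
Suppose that $x$ sees $\beta$, that $x'$ sees $\beta'$, and that $\dist(x,x')\le\delta_s/2$. By symmetry, assume that $h(\beta)$ is an ancestor of $h(\beta')$. Let $C'$ be the knot that created $\beta'$.

If the two homes coincide, then $\dist(z_\beta,z_{\beta'})\le\delta_s$. By \eqref{eq_knot} we have $z_\beta\in C'$, so $C'$ created both buses, which is impossible.

Otherwise, a shortest path from $x$ to $z_\beta$ meets $X_{h(\beta')}$ in a vertex $y$. Then $\theta_\beta(y)\le\delta_s/4$ and $\dist(y,z_{\beta'})\le\delta_s/4+\delta_s/2+\delta_s/4=\delta_s$. Thus $y\in C'$, and $C'$ would not have created a new bus.
\end{proof}

In particular, each main knot is a stop of exactly one bus. We denote by $\beta_t(x)$ the bus that stops at the main knot of $x\in X_t$.

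A bus $\beta$ is \emph{active} at $t$ if it is seen at $t$ by a vertex of level at least $s(\beta)$. Such a vertex is a \emph{witness} for $\beta$. Every $\beta_t(x)$ is active at $t$. By Lemmas \ref{lem_count} and \ref{lem_unique}, at most $6b$ buses are active at any node.

The last lemma of this section says that the stops of a bus lie along a line, on which $\theta_\beta$ serves as a coordinate.

\begin{lemma}\label{lem_line}
Let $x$ belong to a stop of $\beta$ at $t$, and let $y$ belong to a stop of $\beta$ at an ancestor $t'$ of $t$. Then $\dist(x,y)\le\theta_\beta(x)-\theta_\beta(y)+4\gamma_\beta$.
\end{lemma}
\begin{proof}
The node $t'$ lies between $t$ and $h(\beta)$, so a shortest path from $x$ to $z_\beta$ meets $X_{t'}$ in a vertex $x'$. By \eqref{eq_near}, $\dist(x',y)\le\theta_\beta(x)+\theta_\beta(y)\le\delta_\beta$. Hence $x'$ lies in the main knot of $y$, and $\dist(x',y)\le2\gamma_\beta$. Therefore
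\[
\dist(x,y)\le\theta_\beta(x)-\theta_\beta(x')+2\gamma_\beta\le\theta_\beta(x)-\theta_\beta(y)+4\gamma_\beta.\qedhere
\]
\end{proof}

\section{Treewidth: Rounded Distances}\label{sec_round}

We now describe what is remembered at a node $t$ about a set $K\subseteq V_t$ of selected vertices. From here on we fix
\[
L=\lceil\log(D+2)\rceil=O(\log\log n),\qquad 1/\eta=220\,L\,\lceil1/\epsilon\rceil .
\]

\paragraph{State description:} The \emph{state} $q_t^K$ assigns to every bus $\beta$ active at $t$ either a multiple of $\gamma_\beta$ or $\infty$. It provides an estimate of the distance from $K$ to each $x\in X_t$, namely
\[
e_t^K(x)=q_t^K(\beta)-\theta_\beta(x),\qquad\text{where }\beta=\beta_t(x).
\]
For an arbitrary $K\subseteq V$, these symbols refer to $K\cap V_t$. Let $\lceil a\rceil_\beta$ be the least multiple of $\gamma_\beta$ that is at least $a$, with $\lceil\infty\rceil_\beta=\infty$. A minimum over the empty set is $\infty$. States are computed from the leaves upwards, in four steps per node.

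\paragraph{Arrival:} If $t$ is the leaf of $u$, set $r(u)=0$ if $u\in K$ and $r(u)=\infty$ otherwise. At any other node, for $y\in X_t$ set
\[
r(y)=\min\{e_c^K(x)+\dist(x,y):\ c\text{ is a child of }t,\ x\in X_c\}.
\]

\paragraph{Boarding:} For $\beta$ active at $t$, let $p(\beta)$ be the minimum of the following values:
\begin{itemize}
\item $q_c^K(\beta)$, for each child $c$ at which $\beta$ is active;
\item $\lceil r(y)+\theta_\beta(y)+4\gamma_\beta\rceil_\beta$, for each $y\in X_t$ with $\beta_t(y)=\beta$.
\end{itemize}
Values of the first kind are passed on with no rounding, which is the purpose of a bus.

\paragraph{Smoothing:} For $z\in V$ let $f(z)=\min_\beta\big(p(\beta)+\dist(z_\beta,z)\big)$, where $\beta$ ranges over the buses active at $t$. Set
\[
p'(\beta)=\min\{p(\beta),\ \lceil f(z_\beta)+\delta_\beta\rceil_\beta\}.
\]

\paragraph{Truncation:} Set $q_t^K(\beta)=p'(\beta)$ if $p'(\beta)\le3$, and $q_t^K(\beta)=\infty$ otherwise.

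\medskip
The state of an internal node is a function of the states of its children, and the state of $\emptyset$ is identically $\infty$. Every step is composed of minima and of non-decreasing functions of one variable, and such functions commute with minima. Writing $q_t^u$ and $e_t^u$ when $K=\{u\}$, we therefore have
\begin{equation}\label{eq_linear}
q_t^K=\min_{u\in K\cap V_t}q_t^u\qquad\text{and}\qquad e_t^K=\min_{u\in K\cap V_t}e_t^u
\end{equation}
pointwise. The next three lemmas show that the estimates are never too small, that they are not much too large, and that there are few states.

\begin{lemma}\label{lem_lower}
For all $u\in V_t$ and $x\in X_t$ we have $e_t^u(x)\ge\dist(u,x)$.
\end{lemma}
\begin{proof}
We prove the following by induction from the leaf of $u$ upwards. If $\beta$ is active at $t$ and $y$ lies in a stop of $\beta$ at an ancestor of $t$, then
\begin{equation}\label{eq_inv}
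q_t^u(\beta)\ge\dist(u,y)+\theta_\beta(y).
\end{equation}
The lemma is the case $\beta=\beta_t(x)$ and $y=x$.

By the induction hypothesis, or directly at the leaf, $r(x)\ge\dist(u,x)$ for all $x\in X_t$. We first check \eqref{eq_inv} with $p$ in place of $q_t^u$. A value inherited from a child satisfies it by induction. For a value that boards at $x\in X_t$, Lemma \ref{lem_line} gives
\[
r(x)+\theta_\beta(x)+4\gamma_\beta\ge\dist(u,x)+\dist(x,y)+\theta_\beta(y)\ge\dist(u,y)+\theta_\beta(y).
\]
Taking $y=z_\beta$, we obtain $p(\beta)\ge\dist(u,z_\beta)$ for all active $\beta$. Hence $f(z)\ge\dist(u,z)$ for all $z$. Using \eqref{eq_near},
\[
f(z_\beta)+\delta_\beta\ge\dist(u,z_\beta)+2\theta_\beta(y)\ge\dist(u,y)+\theta_\beta(y).
\]
So smoothing preserves \eqref{eq_inv}. Truncation can only increase a value.
\end{proof}

\begin{lemma}\label{lem_upper}
If $u\in V_t$, $y\in X_t$ and $\dist(u,y)\le1$, then $e_t^u(y)\le\dist(u,y)+\epsilon/2$.
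\end{lemma}
\begin{proof}
Let $t_0,\dots,t_m=t$ be the tree path from the leaf of $u$ to $t$, so $m\le D$. By the separation property, a shortest path from $u$ to $y$ visits vertices $u=x_0,x_1,\dots,x_m=y$ in this order, possibly with repetitions, such that $x_i\in X_{t_i}$. Put
\[
a_i=\dist(u,x_i),\qquad \ell_i=\ell_{t_i}(x_i),\qquad \beta_i=\beta_{t_i}(x_i).
\]
Then $\dist(x_i,x_j)=a_j-a_i$ for $i\le j$.

We partition $\{0,\dots,m\}$ into intervals, called \emph{rides}. A ride starts at the first index $i$ not yet covered. It ends at the largest $j\ge i$ such that $\beta_j=\beta_i$ and $\ell_k\ge\ell_i$ for all $k\in[i,j]$. Its \emph{scale} is $\ell_i$. Let $R_s$ be the number of rides of scale $s$.

\emph{The bus stays active during a ride.} Let $[i,j]$ be a ride of scale $s$, let $\beta=\beta_i$, and let $k\in[i,j]$. Some vertex of the main knot of $x_i$ sees $\beta$ at $t_i$. Since $\beta$ stops at $t_j$, the node $t_k$ lies between $t_i$ and $h(\beta)$. A shortest path from that vertex to $z_\beta$ therefore meets $X_{t_k}$ in a vertex $v$, which sees $\beta$ at $t_k$. By \eqref{eq_near} we have $\dist(x_i,x_j)\le\delta_s$, so
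\[
\dist(x_k,v)\le\dist(x_k,x_i)+\theta_\beta(x_i)+\theta_\beta(v)\le2\delta_s.
\]
If $v$ had level less than $s$ at $t_k$, then by \eqref{eq_knot} so would $x_k$, contrary to the definition of a ride. Hence $v$ is a witness, and $\beta$ is active at $t_k$.

\emph{Buses are rarely changed.} Fix $s$ and write $\delta=\delta_s$. List the indices of level $s$ in increasing order. Call two consecutive members $i<j$ of this list a \emph{change} if $\beta_i\ne\beta_j$. We claim that for a change with $a_j-a_i\le\delta/8$ there is an index $k\in[i,j)$ with
\begin{equation}\label{eq_change}
\dist(x_k,z_{\beta_i})\le\delta/16\qquad\text{and}\qquad\dist(x_k,z_{\beta_j})>\delta/4.
\end{equation}
Let $x$ be a vertex of the main knot of $x_i$ that sees $\beta_i$, and let $x'$ be a vertex of the main knot of $x_j$ that sees $\beta_j$. Suppose first that $h(\beta_i)$ is an ancestor of $t_j$. Then a shortest path from $x$ to $z_{\beta_i}$ meets $X_{t_j}$ in a vertex $v$ that sees $\beta_i$, and
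\[
\dist(v,x')\le\delta/4+\delta/16+\delta/8+\delta/16=\delta/2.
\]
This contradicts Lemma \ref{lem_unique}. Thus $h(\beta_i)=t_k$ for some $k\in[i,j)$. As $\dist(x_k,z_{\beta_i})\le\delta/8+\delta/2$, the vertex $x_k$ lies in the knot that created $\beta_i$. This gives the first inequality of \eqref{eq_change}. The second holds because this knot created a new bus although $h(\beta_j)$ is a proper ancestor of $t_k$. The claim is proved.

Now let $(i,j)$ and $(i',j')$ be successive changes, so that $\beta_j=\beta_{i'}$. If $a_{j'}-a_i\le\delta/8$, then \eqref{eq_change} applies to both changes. It gives $k,k'\in[i,j']$ with $\dist(x_k,x_{k'})>\delta/4-\delta/16>\delta/8$, a contradiction. So any two successive changes span a length of more than $\delta/8$. As $a_m\le1$, there are at most $16/\delta+1$ changes.

\emph{There are few rides.} Consider two successive rides of scale $s$, the first ending at $j$ and the second starting at $i'$. If $\beta_j\ne\beta_{i'}$, there is a change within $[j,i']$. If $\beta_j=\beta_{i'}$, then the first ride was not extended to $i'$, so some index between $j$ and $i'$ has level less than $s$. That index belongs to a ride of scale less than $s$, which lies between the two rides. Therefore
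\[
R_s\le\frac{18}{\delta_s}+\sum_{s'<s}R_{s'}.
\]
Since $\eta\le1/32$, induction on $s$ gives $R_s\le20/\delta_s$. Trivially, also $R_s\le D+1$. We have $(D+1)\delta_L\le1$, so
\begin{equation}\label{eq_total}
\sum_{s\ge0}5\delta_{s+1}R_s\le5\eta\sum_{s\ge0}\min\{20,(D+1)\delta_s\}\le5\eta(20L+2)\le\epsilon/2.
\end{equation}

\emph{A ride of scale $s$ adds an error of at most $5\delta_{s+1}$.} Let $[i,j]$ be a ride with bus $\beta$, and let $\xi\le\epsilon/2$ be the sum of $5\gamma_{\beta'}$ over the buses $\beta'$ of the earlier rides, one term per ride. Assume inductively that $r(x_i)\le a_i+\xi$ at node $t_i$, which holds for the first ride. After boarding,
\[
p(\beta)\le a_i+\xi+\theta_\beta(x_i)+5\gamma_\beta\le3.
\]
Smoothing does not increase this value, and truncation does not affect it. As $\beta$ stays active, the same bound holds for $q_{t_k}^u(\beta)$ for all $k\in[i,j]$. Consequently
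\[
e_{t_j}^u(x_j)\le a_i+\xi+\theta_\beta(x_i)-\theta_\beta(x_j)+5\gamma_\beta\le a_j+\xi+5\gamma_\beta.
\]
If $j<m$, the arrival step at $t_{j+1}$ gives $r(x_{j+1})\le a_{j+1}+\xi+5\gamma_\beta$, which continues the induction. For the last ride, the lemma follows from \eqref{eq_total}.
\end{proof}

\begin{lemma}\label{lem_states}
For every node $t$, the number of distinct states $q_t^K$ with $K\subseteq V_t$ is at most $(4/\eta)^{12b}$.
\end{lemma}
\begin{proof}
For each $s$, pick one witness for every bus of scale $s$ that is active at $t$. By Lemma \ref{lem_unique}, their pairwise distances exceed $\delta_s/2$. Extend them to a maximal set $W_s$ with this property among the vertices of $X_t$ of level at least $s$. These sets do not depend on $K$, and $\sum_s|W_s|\le6b$ by Lemma \ref{lem_count}.

Given $K$, let $f$ be the function of the smoothing step at $t$, and let $g=\min\{f,4\}$. The function $g$ is $1$-Lipschitz. It is non-negative, as the proof of Lemma \ref{lem_lower} shows. We first count the possible lists of the integers $\lfloor g(x)/\delta_s\rfloor$, for $s\ge0$ and $x\in W_s$, in order of increasing $s$.

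For $s=0$ each entry has at most five values. For $s\ge1$, the maximality of $W_{s-1}$ implies that each $x\in W_s$ is within distance $\delta_{s-1}/2$ of some $x'\in W_{s-1}$. The entry of $x'$ confines $g(x)$ to an interval of length $2\delta_{s-1}$. This leaves at most $2/\eta+2$ values for the entry of $x$. Hence there are at most $(4/\eta)^{6b}$ lists.

Fix a list, and let $\beta$ be an active bus with witness $x\in W_{s(\beta)}$. If $q_t^K(\beta)$ is finite, then the smoothing and truncation steps guarantee that
\[
f(z_\beta)\le q_t^K(\beta)\le\min\{3,\ f(z_\beta)+\delta_\beta+\gamma_\beta\}.
\]
As $|f(x)-f(z_\beta)|\le\delta_\beta/4$, we have $g(x)=f(x)$ in this case. The entry of $x$ therefore confines $q_t^K(\beta)$ to an interval of length $3\delta_\beta$. Including $\infty$, there are at most $3/\eta+2\le4/\eta$ possible values for each of the at most $6b$ active buses.
\end{proof}

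\paragraph{Perturbed distances:} Let $t$ be a node with two children $c_1,c_2$. For $K_1\subseteq V_{c_1}$ and $K_2\subseteq V_{c_2}$, put
\[
\Delta_t(q_{c_1}^{K_1},q_{c_2}^{K_2})=\min_{x\in X_{c_1},\,y\in X_{c_2}}\Big(e_{c_1}^{K_1}(x)+\dist(x,y)+e_{c_2}^{K_2}(y)\Big).
\]
The right-hand side depends only on the two states. Any two distinct vertices $u,v$ are separated at a unique such node, say with $u\in V_{c_1}$ and $v\in V_{c_2}$. We define $\adist(u,v)=\adist(v,u)=\Delta_t(q_{c_1}^u,q_{c_2}^v)$. By \eqref{eq_linear},
\begin{equation}\label{eq_delta}
\Delta_t(q_{c_1}^{K_1},q_{c_2}^{K_2})=\min_{u\in K_1,\,v\in K_2}\adist(u,v).
\end{equation}
We state the result of this section for the original, unscaled lengths.

\begin{theorem}\label{thm_struct}
Given $G$, a tree decomposition of width $\tw$, $d>0$ and $\epsilon\in(0,1]$, one can compute in polynomial time a binary tree $T$ with leaf set $V$ and a symmetric function $\adist$ on pairs of distinct vertices, such that:
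\begin{enumerate}
\item $\dist(u,v)\le\adist(u,v)$ for all pairs;
\item $\adist(u,v)\le\dist(u,v)+\epsilon d$ whenever $\dist(u,v)\le d$;
\item for every $\rho$, the graph $H_\rho$ on $V$ with edge set $\{uv:\adist(u,v)\le\rho\}$ has Boolean-width $O(\tw\cdot\log(\epsilon^{-1}\log\log n))$ on $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first property follows from Lemma \ref{lem_lower} and the triangle inequality. For the second, let $u\in V_{c_1}$ and $v\in V_{c_2}$ as above. A shortest path from $u$ to $v$ meets $X_{c_1}$ in a vertex $x$, and its part from $x$ to $v$ meets $X_{c_2}$ in a vertex $y$. Apply Lemma \ref{lem_upper} to $(u,x)$ and to $(v,y)$.

For the third property, let $K\subseteq V_t$. The state $q_t^K$ determines the state of $K$ at every ancestor of $t$, because all other subtrees contribute the state of $\emptyset$. By \eqref{eq_delta}, it thus determines $\min_{u\in K}\adist(u,v)$ for every $v\notin V_t$, and with it $N_{H_\rho}(K)\setminus V_t$. By Lemma \ref{lem_states}, the Boolean-width is at most $12b\log(4/\eta)$.

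Knots, buses and the states of single vertices can be computed directly from their definitions. All levels are less than $6b$, so all numbers involved have polynomially many bits.
\end{proof}

\section{Treewidth: FPT Approximation Schemes}\label{sec_algo}

We now solve \dS\ \emph{exactly} with respect to the perturbed distances. Call $K\subseteq V$ \emph{good} if $\adist(u,v)\ge d$ for all distinct $u,v\in K$.

\paragraph{Table description:} For a node $t$ and a state $q$, the entry $A_t[q]$ holds the maximum weight of a good set $K\subseteq V_t$ with $q_t^K=q$. Only states for which such a set exists are stored.

\paragraph{Leaf node:} At the leaf of $u$, we enter the states of $\emptyset$ and $\{u\}$, with weights $0$ and $\omega(u)$ respectively.

\paragraph{Node with one child $c$:} For each stored state of $c$, we compute the resulting state at $t$. For each resulting state we keep the largest weight.

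\paragraph{Node with two children $c_1,c_2$:} We consider each pair $q_1,q_2$ of stored states of the children with $\Delta_t(q_1,q_2)\ge d$, where $\Delta_t$ is measured in the original lengths. We compute the resulting state $q$ at $t$ and offer the value $A_{c_1}[q_1]+A_{c_2}[q_2]$ for $A_t[q]$, again keeping the largest.

\begin{theorem}\label{thm_scat}
There is a deterministic algorithm that, given a graph with edge lengths and vertex weights, a tree decomposition of width $\tw$, $d>0$ and $\epsilon\in(0,1]$, returns a $d/(1+\epsilon)$-scattered set whose weight is at least that of every $d$-scattered set. Its running time is $O^*((\log\log n/\epsilon)^{O(\tw)})$, and hence $O^*((\log\tw/\epsilon)^{O(\tw)})$.
\end{theorem}
\begin{proof}
Use the construction of Section \ref{sec_round} with $\epsilon/2$ in place of $\epsilon$. By \eqref{eq_delta}, the union of good sets $K_1\subseteq V_{c_1}$ and $K_2\subseteq V_{c_2}$ is good if and only if their states pass the test above. The state of the union depends only on their two states. By induction the tables are correct, and backtracking from the root gives a good set $K$ of maximum weight.

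By the first property of Theorem \ref{thm_struct}, every $d$-scattered set is good. By the second, any two vertices of $K$ are at distance at least $(1-\epsilon/2)d\ge d/(1+\epsilon)$.

By Lemma \ref{lem_states}, each node is processed in time $O^*((4/\eta)^{24b})$, where $b=O(\tw)$ and $1/\eta=O(\log\log n/\epsilon)$. Lemma \ref{lem_winwin} gives the second form of the running time.
\end{proof}

The algorithm can also count. Index the tables by cardinality as well, and replace maxima and sums by sums and products. This yields the number of good sets of size $k$, which lies between the numbers of $d$-scattered and of $d/(1+\epsilon)$-scattered sets of that size.

For covering, no further work on distances is needed.

\begin{theorem}\label{thm_center}
Given $r>0$, one can find in time $O^*((\log\tw/\epsilon)^{O(\tw)})$ a set $K$ such that every vertex is within distance $(1+\epsilon)r$ of $K$. The weight of $K$ is at most that of any set that has every vertex within distance $r$.
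\end{theorem}
\begin{proof}
Apply Theorem \ref{thm_struct} with $d=r$, and let $H=H_{(1+\epsilon)r}$. Distinct vertices at distance at most $r$ are adjacent in $H$, and vertices adjacent in $H$ are at distance at most $(1+\epsilon)r$. A minimum-weight dominating set of $H$ therefore has both required properties. Theorem \ref{thm_btv} and Lemma \ref{lem_winwin} give the running time.
\end{proof}

Trying each of the $O(n^2)$ distances of $G$ as $d$ or $r$, with unit weights, gives the following.

\begin{corollary}
The problem of choosing $k$ vertices that maximize their minimum pairwise distance, and the $k$-\textsc{Center} problem, admit $(1+\epsilon)$-approximations in time $O^*((\log\tw/\epsilon)^{O(\tw)})$.
\end{corollary}

\section{Treewidth: ETH Lower Bound}\label{sec_lb}

We finish by showing that Theorem \ref{thm_scat} is optimal as soon as $1/\epsilon$ is polylogarithmic in $\tw$. The reduction is not new. We only choose its parameters for this range.

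\begin{lemma}[{\cite[Section 5]{KLP22}}]\label{lem_red}
An instance of \textsc{Multicolored Independent Set} with $k$ classes of $q$ vertices each can be transformed in polynomial time into an equivalent instance of edge-weighted \dS\ with $d=6q$. All its lengths are multiples of $1/2$, and deleting $2k$ specified vertices leaves a forest.
\end{lemma}

\begin{theorem}\label{thm_lb}
Unless the ETH fails, no algorithm achieves the guarantee of Theorem \ref{thm_scat} in time $O^*((1/\epsilon)^{o(\tw)})$. This holds even for unit vertex weights and $\epsilon=(\log\tw)^{-\Theta(1)}$.
\end{theorem}
\begin{proof}
Take an instance of \textsc{3-Coloring} with $N$ vertices, and let $g=\lceil\log\log N\rceil$. After adding isolated vertices if needed, split the vertex set into $k=\lceil N/g\rceil$ groups of size $g$. For each group, create a class consisting of its $q=3^g$ colorings. Join two colorings of different groups if their union is not proper. The multicolored independent sets of this graph correspond to the proper $3$-colorings.

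Apply Lemma \ref{lem_red}. The resulting instance has size polynomial in $N$ and comes with a tree decomposition of width $\tw=2k+1$. Set $\epsilon=1/(12q)$, so that $\epsilon=(\log\tw)^{-\Theta(1)}$. Then $d/(1+\epsilon)>d-1/2$, so every $d/(1+\epsilon)$-scattered set is $d$-scattered, and the approximation algorithm solves the instance exactly. Its running time would be $(12q)^{o(k)}\cdot N^{O(1)}=2^{o(N)}$.
\end{proof}

Larger values of $g$ give the same lower bound for smaller values of $\epsilon$.

\section{Conclusion}

We have shown that the errors of rounded dynamic programming on distances can be charged to distance scales instead of levels of the tree decomposition. This gives:
\begin{itemize}
\item A perturbation of the distances by $\epsilon d$ under which all threshold graphs have Boolean-width $O(\tw\cdot\log(\epsilon^{-1}\log\log n))$.
\item Approximation schemes of running time $O^*((\log\tw/\epsilon)^{O(\tw)})$ for vertex-weighted \dS\ and \KC.
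\item Matching upper and ETH-based lower bounds for approximating \dS\ once $1/\epsilon$ is at least polylogarithmic in $\tw$.
\end{itemize}
The main remaining question is whether time $O^*(2^{O(\tw)})$ is possible for every fixed $\epsilon$. In our analysis the obstacle is the sum in \eqref{eq_total}, to which each of the first few scales may contribute equally. It would also be interesting to obtain a similar improvement for clique-width, and for the schemes of \cite{Lampis14} that round capacities or degrees instead of distances.

\end{document}
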